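# Direct numerical method for the full current distribution in stochastic pumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct numerical method for counting statistics gives $m$ moments of a current in a driven $N$-state process from $mN$ differential equations. We determine when these moments fix the whole distribution, and how accurately. On a ring of states, which includes the two-state pump, the worst-case ambiguity in total variation lies between $2^{-m}$ and $52\cdot2^{-m}$. On every other network in which the counted edge lies on a cycle, it equals one. The same upper bound holds for a pump of $L$ containers with symmetric exclusion dynamics, which has $2^L$ states. There the moments obey a closed linear system of fewer than $(L+2)^m$ equations, whose size we show to be minimal. The entire distribution, including the relative values of exponentially small probabilities, then follows from quasi-polynomially many equations, for arbitrary time-dependent rates.

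## 1. Introduction

Current fluctuations in driven stochastic systems are usually studied through the generating function of the number of transitions [1, 2]. This function is seldom known explicitly when the rates depend on time. Ohkubo and Eggel [3] showed that the first $m$ moments can still be computed deterministically, from $mN$ coupled differential equations for a process with $N$ states. Cumulant hierarchies and Floquet methods have been developed since (for example, see [4–6]).

Two limitations remain. A few moments say little, in general, about the distribution or about rare events. Moreover, $N$ grows exponentially with the size of an interacting system, and this also affects methods that resolve the count or scan the counting field. For exclusion processes, Derrida, Douçot and Roche [7] found a hierarchy that truncates at each order in the counting field, for constant rates and long times. Rare currents can be simulated by population methods [8], but we know of no subexponential bound on their cost for driven exclusion processes.

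We treat both limitations through the zeros of the generating function. These are real for noninteracting fermions [9] and for symmetric exclusion [10–12], so that the count is a sum of independent Bernoulli variables. Building on Roos [13], Daskalakis and Papadimitriou [14] proved that two such sums with $m$ equal moments are within total variation distance $13(m+1)^{1/4}2^{-(m+1)/2}$, provided that all the Bernoulli parameters lie in $[0,1/2]$. Diakonikolas, Kane and Stewart [15] gave a pair at distance at least $4^{-m}$, and showed that moment matching fails for sums of three-valued variables. Barvinok [16] used a conformal map to approximate values of a real-rooted polynomial from its lowest coefficients.

Here we show that the exact order of the moment matching error is $2^{-m}$, with no restriction on the parameters. We also find the optimal exponential rate for every tilted distribution. These bounds turn the direct method into a method for the entire distribution. For many-body exclusion pumps they give what is, to our knowledge, the first subexponential guarantee for rare currents under arbitrary driving.

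The paper is arranged as follows. Section 2 develops the formalism for real-rooted generating functions. Section 3 identifies the networks to which it applies and gives an explicit formula for the distribution. Section 4 treats many-body pumps, and section 5 contains concluding remarks.

## 2. General formalism for real-rooted generating functions

Let $n$ have distribution $P(n)$, generating function $F(\lambda)=\sum_nP(n)\lambda^n$ and cumulants $\kappa_j$, with $\mu=\kappa_1$ and $\sigma^2=\kappa_2$. For a Laurent series $G$ and $\lambda>0$, put $\|G\|_\lambda=\sum_n|G_n|\lambda^n$. This norm is submultiplicative, and the total variation distance is $d_{\rm TV}=\frac12\|F-\hat F\|_1$.

Let $\mathcal B$ be the class of limits, locally uniform in $\mathbb C\setminus\{0\}$, of the functions

$$
\lambda^{-K}\prod_{i=1}^{J}\,[1+p_i(\lambda-1)],\qquad K\in\mathbb Z,\quad p_i\in[0,1]. \tag{1}
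$$

By Cauchy's estimates, such convergence implies convergence of all cumulants and convergence in every norm $\|\cdot\|_\lambda$. We write

$$
\rho=\frac{\sqrt\lambda-1}{\sqrt\lambda+1},\qquad \gamma=\frac{1+\lambda}{(1+\sqrt\lambda)^2}=\frac{1+\rho^2}{2}. \tag{2}
$$

The map $\lambda\mapsto\rho$ sends $\mathbb C\setminus(-\infty,0]$ onto the unit disc.

**Theorem 1.** *If $F,\hat F\in\mathcal B$ have the same first $m\ge2$ moments, then*

$$
d_{\rm TV}\le52\cdot2^{-m}, \tag{3}
$$

*and, for every $\lambda>0$,*

$$
\frac{\|F-\hat F\|_\lambda}{F(\lambda)}\le\exp\left[\frac{8\sigma^2(m+1)\gamma^{m+1}}{(1-\gamma)^4}\right]-1. \tag{4}
$$

*The first bound is sharp up to the factor 52, and the base $\gamma$ in the second cannot be lowered.*

Firstly, we expand $\ln F$ in the conformal variable, as in [16]. Set $p=(1-\cos\vartheta)/2$ and $v=p(1-p)=\frac14\sin^2\vartheta$. The identity $1+p(\lambda-1)=(1-2\rho\cos\vartheta+\rho^2)/(1-\rho)^2$ gives

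$$
\ln[1+p(\lambda-1)]-p\ln\lambda=\sum_{j\ge2}\frac{2\rho^j}{j}(\ell_j-\cos j\vartheta),
$$

where $\ell_j=1$ for even $j$ and $\ell_j=\cos\vartheta$ for odd $j$. Writing the difference of cosines as a product and using $|\sin k\vartheta|\le k|\sin\vartheta|$, we get $|\ell_j-\cos j\vartheta|\le2j^2v$. Summing over the factors in (1) yields

$$
\ln F=\mu\ln\lambda+\sum_{j\ge2}a_j\rho^j,\qquad|a_j|\le4j\sigma^2. \tag{5}
$$

The $a_j$ are the Taylor coefficients of $\sum_{k\ge2}\kappa_k(4\,\mathrm{artanh}\,\rho)^k/k!$. Hence $a_j$ is a linear combination of $\kappa_2,\dots,\kappa_j$, and (5) passes to all of $\mathcal B$. With $g_m=\mu\ln\lambda+\sum_{j=2}^ma_j\rho^j$, we have throughout the cut plane

$$
|\ln F-g_m|\le E_m(\lambda):=\frac{4\sigma^2(m+1)|\rho|^{m+1}}{(1-|\rho|)^2}. \tag{6}
$$

Secondly, we deform one list of parameters into another. Let $p$ and $\hat p$ have the same length and the same $K$, with power sums $s_j=\sum_ip_i^j$ and $\hat s_j$. Suppose that

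$$
s_j=\hat s_j\quad(j<M),\qquad\hat s_M-s_M=\varsigma M\Delta,\qquad\varsigma=\pm1,\quad\Delta>0.
$$

We shall make the $M$th power sums agree while moving only $M$ entries at a time.

Set aside the entries common to both lists, with multiplicity, and sort the others increasingly. The function $\xi(t)=\#\{\hat p_i>t\}-\#\{p_i>t\}$ satisfies $\int_0^1t^{j-1}\xi\,dt=(\hat s_j-s_j)/j$. There are points $t_1<\dots<t_M$, distinct from all entries, at which

$$
\mathrm{sgn}\,\xi(t_k)=\varsigma(-1)^{M-k}.
$$

This is clear if $\xi$ has at least $M$ sign changes. Otherwise, multiply $\xi$ by a monic polynomial with one zero at each sign change. The product has one sign and a nonzero integral. The polynomial must therefore have degree $M-1$, and the last sign of $\xi$ must be $\varsigma$.

For each $k$ there is an index $i_k$ such that $t_k$ lies in the interval $I_k$ between $p_{i_k}$ and $\hat p_{i_k}$, and $\hat p_{i_k}-p_{i_k}$ has the sign of $\xi(t_k)$. Since the signs alternate and the lists are sorted, $i_1<\dots<i_M$. The facing endpoints of $I_k$ and $I_{k+1}$ belong to the same list, so these intervals are in increasing order and have disjoint interiors.

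Let $q(x)=\prod_k(x-p_{i_k})$. Counting the negative factors shows that $\varsigma q>0$ on each $I_k\setminus\{p_{i_k}\}$. Thus $q-\varsigma c$ has one root inside each $I_k$ whenever $0<c<\min_k\varsigma q(\hat p_{i_k})$. Let the $M$ selected entries follow these roots as $c$ increases. Then

$$
\frac{ds_j}{dc}=\varsigma j\sum_k\frac{p_{i_k}^{\,j-1}}{q'(p_{i_k})}. \tag{7}
$$

The sum is a divided difference of $x^{j-1}$ at $M$ points of $[0,1]$. It equals $0$ for $j<M$, equals $1$ for $j=M$, and is at most $2^j$ in modulus for $j>M$. The moving factors of (1) have the product $(1-\lambda)^M[q(1/(1-\lambda))-\varsigma c]$, so

$$
\frac{dF}{dc}=-\varsigma(1-\lambda)^MG(\lambda), \tag{8}
$$

where $G$ is the function (1) formed from the resting entries.

Stop as soon as $s_M=\hat s_M$. If the upper limit for $c$ is reached first, the lists have one more entry in common, and we repeat the construction. After finitely many arcs, of total parameter length $\Delta$, the $M$th power sums agree. We call this *stage $M$*. Stages $1,2,\dots,J$ carry $p$ into $\hat p$.

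Thirdly, we bound the distance travelled in a stage $M\ge3$. Put $k=\lfloor(M-1)/2\rfloor$ and $\psi(p)=[1-(1-4v)^k]/(4k)$. Then

$$
(1-e^{-1})\min\{v,1/(4k)\}\le\psi\le\min\{v,1/(4k)\}.
$$

Since $\psi$ has degree less than $M$, the sum $\Psi=\sum_i\psi(p_i)$ is constant during the stage and equals its value for $\hat p$.

Let $U_{M-2}$ be the Chebyshev polynomial of the second kind. The polynomial $v\,U_{M-2}(2p-1)$ has degree $M$ and leading coefficient $-4^{M-2}$. Its modulus on $[0,1]$ is at most $\min\{Mv,1/4\}\le M\psi/(1-e^{-1})$. Summing it over both lists and subtracting gives $4^{M-2}M\Delta\le2M\Psi/(1-e^{-1})$, so

$$
\Delta\le51\cdot4^{-M}\,\Psi. \tag{9}
$$

A large $\Psi$ is compensated by the smoothness of $G$. The moving entries contribute at most $M/(4k)\le1$ to $\Psi$, so $G$ has variance at least $\Psi-1$. For any function $H$ of the form (1) with variance $\tau^2$, the identity $|1+p(e^{i\chi}-1)|^2=1-2v(1-\cos\chi)$ implies

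$$
|H(e^{i\chi})|\le\exp(-2\tau^2\chi^2/\pi^2),\qquad-\pi\le\chi\le\pi. \tag{10}
$$

The coefficients of $H$ are unimodal. Fourier inversion therefore gives $\|(1-\lambda)H\|_1=2\max_nH_n\le\sqrt{\pi/2}\,/\tau$.

As in [17], split $G$ into two factors whose variances differ by at most $1/4$. For $\Psi>5/4$ this gives $\|(1-\lambda)^2G\|_1\le\pi/(\Psi-5/4)$. The same norm is always at most 4, and hence

$$
\Psi\,\|(1-\lambda)^2G\|_1\le5+\pi. \tag{11}
$$

By (8), (9) and (11), the total variation distance travelled in stage $M$ is at most

$$
\tfrac12\cdot51\cdot4^{-M}\cdot2^{M-2}(5+\pi)\le52\cdot2^{-M}.
$$

If the first $m$ power sums agree initially, summing over $M>m$ proves (3).

For (4), take $\lambda\ne1$ and consider the length $\mathcal L=\int\|dF/dc\|_\lambda F(\lambda)^{-1}dc$ of the path. Equation (8) gives

$$
\left\|\frac{dF}{dc}\right\|_\lambda\le(1+\lambda)^MG(\lambda)=\left(\frac{\gamma}{|\rho|}\right)^M\left|\frac{dF(\lambda)}{dc}\right|.
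$$

It also shows that $F(\lambda)$ is monotone during a stage. The two ends of stage $M$ share $M-1$ moments, so by (6) their values of $\ln F(\lambda)$ differ by at most $2E_{M-1}$. The stage therefore has length at most $8\sigma^2M\gamma^M/(1-|\rho|)^2$.

Since $1-|\rho|\ge1-\gamma$, the sum of these lengths over $M>m$ is at most the exponent in (4). Along the path, $\ln F(\lambda)$ changes by no more than the length travelled. Integrating gives $\|F-\hat F\|_\lambda\le F(\lambda)(e^{\mathcal L}-1)$, which is (4). The case $\lambda=1$ follows by continuity.

Finally, we pass to general $F,\hat F\in\mathcal B$. Approximate both by functions (1), padded with entries 0 and 1 so that $K$ and $J$ coincide. The $j$th cumulant of a Bernoulli variable is a polynomial of exact degree $j$ in $p$. Hence the differences $\hat s_j-s_j$, $j\le m$, are fixed linear combinations of the cumulant differences, and they tend to zero.

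By (7), the values of $\Delta$ in stages $1,\dots,m$ then tend to zero, by induction on the stage. Each such stage has length at most $\Delta[(1+\lambda)/\min(1,\lambda)]^M$, so it contributes nothing in the limit. The later stages obey the bounds above. This proves (3) and (4) in general.

To check sharpness, put $M=m+1$ and $0<\alpha<1$, and let $T_M$ be the Chebyshev polynomial of the first kind. Let $p^\pm$ list the roots of $T_M(2p-1)=\pm\alpha$; a pair of this kind appears in [15]. Each list has $M$ distinct entries in $(0,1)$, and the two lists share $m$ power sums. Their generating functions are

$$
F_\pm=(1-\rho)^{-2M}\left[1+\rho^{2M}\mp2\alpha(-\rho)^M\right]. \tag{12}
$$

Thus $F_--F_+=4\alpha[(1-\lambda)/4]^M$, which gives

$$
d_{\rm TV}=\alpha\,2^{-m},\qquad\|F_+-F_-\|_\lambda\ge\alpha\gamma^{m+1}F_+(\lambda).
$$

Both variances are at most $M/4$, so the base in (4) is optimal too. This completes the proof of theorem 1.

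## 3. Direct numerical method for the distribution

Consider a connected graph of $N$ states, with parallel edges allowed and a fixed initial distribution. Each edge carries a transition in either direction. A *protocol* assigns a nonnegative piecewise continuous rate to every transition on a fixed time interval. Let $n$ be the net number of jumps through an edge $e$. We assume that $e$ lies on a cycle, since otherwise $|n|\le1$.

We call the network a *ring* if deleting $e$ and merging parallel edges leaves a path whose ends are the ends of $e$. The two-state pump of [2, 3] is the smallest ring. Let $d_m$ be the supremum of $d_{\rm TV}$ over pairs of protocols that give the same first $m$ moments of $n$.

**Theorem 2.** *Let $m\ge2$. On a ring, $F\in\mathcal B$ for every protocol, and*

$$2^{-m}\le d_m\le52\cdot2^{-m}.$$

*On every other network, $d_m=1$.*

For the upper bound, divide time into short steps. Within a step, let the transitions act one after another, each with probability equal to its integrated rate. The generating functions of these discrete processes are Euler products for the linear equations of [3]. They converge to $F$ locally uniformly in $\lambda\neq0$.

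Number the states of the ring $0,\dots,N-1$, so that the jump $N-1\to0$ through $e$ counts $+1$. Lift the process to $\mathbb Z$ by adding $Nn$ to the state. Each move is then block diagonal, with blocks of size one or nonnegative triangular blocks of size two. All its minors are nonnegative, and by the Cauchy–Binet formula so are those of the product of the moves. This is the total positivity familiar from birth and death processes [18].

Now average the starting point over the $k$th cell of $N$ sites, using the initial distribution, and sum the endpoint over the $l$th cell. Both operations preserve nonnegativity of minors, and the result is the Toeplitz matrix $(P(l-k))_{k,l}$. A finite sequence whose Toeplitz matrix has nonnegative minors has a generating polynomial with only real nonpositive zeros [19]. The discrete generating function is therefore of the form (1). Hence $F\in\mathcal B$, and theorem 1 applies.

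For the lower bounds, switch on one transition at a time. This moves the probability at its origin with any prescribed probability less than one. Allow, for the moment, moves with probability one as well. Using uncounted edges, we can then gather all the probability at any state.

On a ring, start from $N-1$, make the counted jump with probability $p$, and return along the uncounted path. This adds an independent Bernoulli variable $B(p)$ to $n$. Repeating it realizes both functions (12).

On another network, a shortest cycle through $e$ misses some state, because a shortest cycle through all states would make the network a ring. Choose a state $z$ outside this cycle and adjacent to it. From $z$, enter the cycle with probability $p_i$, go round it $h$ times, and return to $z$. With $m$ such rounds, and one optional extra lap, we realize

$$
h\sum_{i=1}^mB(p_i)\qquad\text{and}\qquad1+h\sum_{i=1}^mB(\hat p_i).
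$$

These have disjoint supports for $h\ge2$. Fix distinct $p_i\in(0,1)$. The map from $m$ distinct parameters to the first $m$ cumulants has a nonzero Vandermonde Jacobian. For large $h$ we can thus choose $\hat p$ near $p$ so that the mean of the Bernoulli sum drops by $1/h$ and its cumulants of orders $2,\dots,m$ are unchanged. The two counts then have $m$ equal moments.

In both constructions, replace each move of probability one by a move of probability $1-\zeta$. The cumulants are polynomials in $\zeta$ and the parameters. The same Jacobian and the implicit function theorem restore exact matching for small $\zeta$, by adjusting $m$ parameters of the second protocol. Letting $\zeta\to0$, and $\alpha\to1$ on the ring, proves theorem 2.

As an example, take the two-state pump, for which three moments were computed in [3]. Equation (6) turns them into the bound

$$
\left|\ln F(\lambda)-\kappa_1\ln\lambda-8\kappa_2\rho^2-\tfrac{32}{3}\kappa_3\rho^3\right|\le\frac{16\kappa_2|\rho|^4}{(1-|\rho|)^2},
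$$

valid for every protocol, every time and every $\lambda$ in the cut plane.

By theorem 1, any member of $\mathcal B$ with the computed moments approximates $P$ at the optimal rate. We now give a formula that needs no fitting, at the price of a smaller exponential rate. It uses a truncated Fourier transform, as do the learning algorithms of [15].

Assume $\sigma>0$, fix $\lambda>0$, and put $\Lambda=\max(\lambda,1/\lambda)$. Tilting replaces each $p_i$ by $p_i\lambda/[1+p_i(\lambda-1)]$. Hence $Q(n)=\lambda^nP(n)/F(\lambda)$ also belongs to $\mathcal B$, and its variance satisfies $\sigma^2/\Lambda\le\tau^2\le\Lambda\sigma^2$.

Let $\nu$ be the mean of $Q$ and $\varphi(\chi)$ its centred characteristic function. Then $\varphi$ obeys the bound (10), and also

$$
|\varphi(\chi)|\le\exp[\tau^2(e^{|\chi|}-1-|\chi|)]\le e^{14\tau^2|\chi|^2},\qquad\chi\in\mathbb C,\quad|\chi|\le2\pi, \tag{13}
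$$

because $\langle|B(p)-p|^k\rangle\le v$ for $k\ge2$.

Put $\tilde\nu=\lambda g_m'(\lambda)$ and $\chi_0=\min\{\pi,\sqrt{r/\Lambda}/(12\sigma)\}$. Let $\Pi_r$ be the Taylor polynomial of degree $r$ of

$$
\tilde\varphi(\chi)=\exp[g_m(\lambda e^{i\chi})-g_m(\lambda)-i\tilde\nu\chi].
$$

Our estimate, which depends only on the first $m$ moments, is

$$
\tilde P(n)=\frac{e^{g_m(\lambda)}\lambda^{-n}}{2\pi}\int_{-\chi_0}^{\chi_0}\Pi_r(\chi)\,e^{-i(n-\tilde\nu)\chi}\,d\chi. \tag{14}
$$

Below, $C$ and $\beta$ denote positive constants that depend only on an upper bound for $\Lambda$. Let $\delta$ be the maximum of $E_m(\lambda e^{i\chi})$ over complex $|\chi|\le1$. There $\rho=\tanh[(\ln\lambda+i\chi)/4]$ stays in a compact subset of the unit disc, so $\delta\le C\sigma^2e^{-\beta m}$. Take $m$ large enough that $\delta\le1$.

Cauchy's estimate gives $|\tilde\nu-\nu|\le\delta$. By (13), the function $\varphi_*=e^{i(\nu-\tilde\nu)\chi}\varphi$ is bounded by $Ce^{0.39r}$ on $|\chi|\le2\chi_0$. Comparing (14) with the exact inversion formula for $Q$, we find three errors in the integrand.

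1. The Taylor remainder of $\varphi_*$ on $[-\chi_0,\chi_0]$ is at most $Ce^{0.39r}2^{-r}$.
2. On $|\chi|\le\min(1,2\chi_0)$, equation (6) gives $|\tilde\varphi-\varphi_*|\le C\delta e^{0.39r}$. Since $\chi_0$ is at most $\pi$ times this radius, the two Taylor polynomials differ on $[-\chi_0,\chi_0]$ by at most $C\delta\,5^r$.
3. On the omitted range $\chi_0<|\chi|\le\pi$, equation (10) gives $|\varphi_*|\le\exp[-r/(72\pi^2\Lambda^2)]$.

Since also $e^{g_m(\lambda)}=F(\lambda)[1+O(\delta)]$, we obtain for all $n$

$$
|\tilde P(n)-P(n)|\le C\,(e^{-\beta r}+\delta\,5^r)\,\lambda^{-n}F(\lambda). \tag{15}
$$

For $\lambda=1$ and $r=m$, the two Taylor polynomials coincide, and no condition on $\delta$ is needed. Integrating errors 1 and 3 gives $|\tilde P(n)-P(n)|\le Ce^{-\beta m}/(1+\sigma)$. Set $\tilde P=0$ for $|n-\mu|>m(1+\sigma)$, where $P$ has mass $O(e^{-m})$ by (13) with $\chi=\pm i/(1+\sigma)$. Then $\sum_n|\tilde P(n)-P(n)|\le\varepsilon$ with $m=O(\ln(1/\varepsilon))$ moments, whatever the variance.

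For a rare value $n$, consider the tilt at which $\nu=n$. An integer mean of a Bernoulli sum is a mode [20]. This extends to $\mathcal B$ by tilting the approximants to the same mean. Chebyshev's inequality then gives $Q(n)\ge3/[4(1+4\tau)]$, that is,

$$
\min_\lambda\lambda^{-n}F(\lambda)\le\tfrac43(1+4\tau)P(n).
$$

Fix $\Lambda_0>1$ and suppose that this tilt lies in $[1/\Lambda_0,\Lambda_0]$. Use (14) with any $\lambda$ that minimizes $e^{g_m(\lambda)}\lambda^{-n}$ over that interval to within a factor of two. By (15), $P(n)$ is obtained *with relative error* $\varepsilon$ from

$$
m=O\!\left(\ln\frac{2+\sigma}{\varepsilon}\right) \tag{16}
$$

moments, with a constant depending only on $\Lambda_0$. Since $d\nu/d\ln\lambda=\tau^2\ge\sigma^2/\Lambda$, this covers at least the large deviation range $|n-\mu|\le(1-1/\Lambda_0)\sigma^2$.

## 4. Direct numerical method for many-body pumps

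We now replace the single container of [2, 3] by $L$ containers with occupations $\eta_x\in\{0,1\}$, initially independent. Containers $x$ and $y$ exchange their contents at rate $w_{xy}(t)=w_{yx}(t)$.

An empty container $x$ is filled from the left reservoir at rate $k_1^x(t)$ and from the right one at rate $k_{-2}^x(t)$. A filled container is emptied into them at rates $k_{-1}^x(t)$ and $k_2^x(t)$, respectively. The count $n$ is the net number of particles delivered to the right reservoir. The graph of bonds and the time dependence are arbitrary. Here the method of [3] requires $m2^L$ equations.

**Theorem 3.** *For this pump, $F\in\mathcal B$ for every protocol. The first $m$ moments follow from*

$$
D=\sum_{k=0}^m(m+1-k)\binom Lk-1<(L+2)^m \tag{17}
$$

*linear differential equations. If the bonds connect all containers and all four kinds of reservoir transition are present, then no smaller linear system with coefficients affine in the rates gives $\langle n^m\rangle$ for all protocols and times.*

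Firstly, we derive the equations, extending the hierarchy of [7] to time-dependent rates on a general graph. For a set $S$ of containers, put $\eta_S=\prod_{x\in S}\eta_x$ and $\Phi_S=\langle\eta_S\lambda^n\rangle$, so that $F=\Phi_\emptyset$. Applying the generator to $\eta_S\lambda^n$ gives

$$
\begin{aligned}
\partial_t\Phi_S={}&\sum_{x\in S,\,y\notin S}w_{xy}\,(\Phi_{S-x+y}-\Phi_S)\\
&+\sum_{x\in S}\left[(k_1^x+k_{-2}^x\lambda^{-1})(\Phi_{S-x}-\Phi_S)-(k_{-1}^x+k_2^x)\Phi_S\right]\\
&+\sum_{x\notin S}\left[k_{-2}^x(\lambda^{-1}-1)(\Phi_S-\Phi_{S+x})+k_2^x(\lambda-1)\Phi_{S+x}\right].
\end{aligned} \tag{18}
$$

Every term that enlarges $S$ vanishes at $\lambda=1$. Therefore the derivatives $\partial_\lambda^j\Phi_S|_{\lambda=1}$ with $|S|+j\le m$ form a closed system. Initially they equal $\langle\eta_S\rangle$ for $j=0$ and vanish for $j>0$. Those with $S=\emptyset$ are the factorial moments.

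Omitting the constant $\Phi_\emptyset|_{\lambda=1}=1$ leaves $D$ unknowns. They correspond to distinct monomials of degree at most $m$ in $L+1$ variables, which gives the inequality in (17). For $L=1$ we recover the $2m$ equations of [3]. For $L=100$ and $m=3$ we have $D=171\,903$, in place of $3\cdot2^{100}$.

Secondly, we show that $F\in\mathcal B$, following [10–12]. Discretize time as in section 3. Represent each reservoir move as an exchange with a fresh auxiliary site, occupied for an injection and empty for a removal. We obtain a finite closed system that starts from a product measure, and each move exchanges two sites with some probability.

Product measures are strongly Rayleigh, and a random exchange of two sites preserves this property [10, theorem 4.20]. Under a strongly Rayleigh measure, the number of particles in any set is distributed as a sum of independent Bernoulli variables [11]. Up to a constant, $n$ is the final number of particles on the auxiliary sites of the right reservoir. The discrete generating function thus has the form (1), and its limit lies in $\mathcal B$.

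Finally, we prove minimality by the Hankel rank argument of bilinear realization theory [21]. Suppose that a linear system, possibly inhomogeneous, gives $\langle n^m\rangle$ as a fixed affine function of its solution. After adding a constant component, it reads

$$
\dot y=\Big(A_0+\sum_ek_e(t)A_e\Big)y,\qquad\langle n^m\rangle=b\cdot y.
$$

The generator of each transition of the pump is $\mathsf T_e-1$, where $\mathsf T_e$ is composition with a deterministic map of $(\eta,n)$. Apply successive pulses of single rates, let their durations vanish at fixed areas, and differentiate with respect to the areas at zero. This gives

$$
b\cdot(1+A_{e_k})\cdots(1+A_{e_1})\,y(0)=\langle\mathsf T_{e_1}\cdots\mathsf T_{e_k}n^m\rangle_{t=0}.
$$

Split each sequence of transitions into a beginning and an end, and use these to index the rows and columns of a matrix. The left side shows that its rank is at most $\dim y$.

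By combining exchanges with reservoir transitions, we can fill any container from the left, empty it to the left, or empty it to the right. The beginnings therefore prepare every state $(\eta,n)$ with $n\ge0$. The ends produce all the functions

$$
\Big(n+r+\sum_{x\in S}\eta_x\Big)^m,\qquad r=0,1,2,\dots
$$

An alternating sum over the subsets of $S$ gives $\eta_S$ times the $|S|$th forward difference of $(n+r)^m$. That difference has exact degree $m-|S|$, so its translates span all polynomials of at most this degree. The columns thus span the $D+1$ linearly independent functions $\eta_Sn^j$ with $|S|+j\le m$. Hence $\dim y\ge D+1$, which proves theorem 3.

The symmetry of the exchanges is essential. An additional one-way hop $x\to y$ maps $\eta_S$, for $y\in S$ and $x\notin S$, to $\eta_S+\eta_{S-y+x}-\eta_{S+x}$. Together with the exchanges it generates every $\eta_S$. By the same argument, even the mean current then needs at least $2^L$ linear equations.

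Combining theorem 3 with sections 2 and 3, we obtain the following for every graph, protocol and final time, and for $0<\varepsilon\le1/2$.

- Fewer than $(L+2)^{\log_2(1/\varepsilon)+7}$ equations determine the whole distribution to total variation distance $\varepsilon$. Formula (14) constructs such an approximation from $(L+2)^{O(\ln(1/\varepsilon))}$ equations.
- Each probability in the large deviation range of (16) is obtained to relative error $\varepsilon$ from $(L+2)^{O(\ln[(2+\sigma)/\varepsilon])}$ equations.

If $R$ is the time integral of $\sum_x(k_2^x+k_{-2}^x)$, then $|n|$ is dominated by a Poisson variable of mean $R$. Thus $\sigma^2\le R+R^2$, and the second count is quasi-polynomial in $L$, $R$ and $1/\varepsilon$.

## 5. Concluding remarks

We have extended the direct numerical method from moments to the entire current distribution. Among networks with independently driven transitions and a counted edge on a cycle, the moments determine the distribution uniformly in the protocol exactly on rings. There each further moment halves the worst-case error, up to an overall constant. The same upper bound holds for symmetric exclusion pumps, where the number of equations also falls from exponential to quasi-polynomial.

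The number of moments needed for a given total variation error is optimal up to an additive constant, and the linear system for those moments is of minimal size. These statements do not exclude a polynomial algorithm of another kind. The explicit formula (14) has a smaller convergence rate than (3). As in [3], we have measured cost by the number of differential equations, and we have not analysed time stepping or rounding. It remains open whether the optimal rate can be reached by an equally explicit formula, and whether rare currents of exclusion pumps can be computed in polynomial time.
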